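\documentclass[12pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\Sfin}{\mathfrak{S}_{\mathrm{fin}}}
\newcommand{\Afin}{\mathfrak{A}_{\mathrm{fin}}}
\newcommand{\PC}{\operatorname{PC}^{\bowtie}}
\newcommand{\hPC}{\widehat{\operatorname{PC}^{\bowtie}}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fo}[2]{\mathopen{[}#1,#2\mathclose{[}}
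\newcommand{\oo}[2]{\mathopen{]}#1,#2\mathclose{[}}

\begin{document}

\title[The signature as a determinant]{The signature of piecewise continuous groups as a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lacourte proved that the signature of finitely supported permutations extends to the group of all bijections of $\fo{0}{1}$ with finitely many discontinuities. We give a short proof. Such a bijection acts on step functions in two ways, once by moving the jumps and once by oriented change of variable. The two operators agree up to finite rank, and the determinant of their ratio is the required homomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\fo{0}{1}$ and let $\mfS(X)$ be its permutation group. We write $\Sfin$ for the subgroup of permutations with finite support, and $\Afin$ for the subgroup of even ones. It has been known since Vitali \cite{Vitali} that no homomorphism $\mfS(X)\to\ZZ/2\ZZ$ restricts to the signature on $\Sfin$.

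For intermediate groups the obstruction is a cohomology class. A subgroup $G$ of $\mfS(X)/\Sfin$, with preimage $\widehat{G}$ in $\mfS(X)$, gives a central extension
\[
0\longrightarrow \ZZ/2\ZZ=\Sfin/\Afin \longrightarrow \widehat{G}/\Afin \longrightarrow G\longrightarrow 1 .
\]
Its class in $H^2(G,\ZZ/2\ZZ)$ is the \emph{Kapoudjian class} of $G$; see \cite{Kapoudjian,KapoudjianSergiescu} and \cite[\S 8.C]{CornulierNear}. It is zero exactly when the signature extends to $\widehat{G}$.

Let $\hPC$ be the group of permutations of $X$ with finitely many points of discontinuity, and let $\PC=\hPC/\Sfin$. The purpose of this note is to give a simpler proof of the following result of O.~Lacourte \cite{Lacourte}.

\begin{Thm}[Lacourte]\label{Thm main}
The signature $\Sfin\to\ZZ/2\ZZ$ is the restriction of a group homomorphism $\eps\colon\hPC\to\ZZ/2\ZZ$.
\end{Thm}

\begin{Coro}[Lacourte]\label{Coro Kapoudjian}
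Every subgroup of $\PC$ has zero Kapoudjian class.
\end{Coro}

The question had been raised by Y.~Cornulier \cite[Question 1.15]{CornulierRea}. He showed in the same paper that $\PC$ does not lift to $\hPC$, so the theorem cannot be obtained from such a lift.

The only earlier proof known to us is that of \cite{Lacourte}. It starts from a partition of $X$ adapted to $f$, and adds the number of reversed intervals to the parity of a permutation which corrects the images of the endpoints. A case analysis shows that this sum is unchanged modulo $2$ under refinement. Additivity is then reduced to piecewise isometries, where it is checked by computing the correcting permutation of a product.

The idea of our proof is to compare two linear actions of $\hPC$ on the space of step functions modulo finite sets. The operator $f_*$ moves a jump at $x$ to $f(x)$. The operator $f^*$ pulls a function back by $f$, and changes its sign where $f$ is decreasing. One line of computation shows that $f^*f_*-\Id$ has finite rank, and we obtain
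\[
(-1)^{\eps(f)}=\det(f^*f_*).
\]
This formula involves no choice of partition, so there is no refinement lemma. It is multiplicative for a formal reason, so there is no reduction to isometries and no endpoint to follow. It extends the signature because $f_*$ sees finitely supported permutations while $f^*$ does not.

The tools are not new. Determinants of finite rank perturbations of the identity are classical \cite[Chapter I]{GGK}. Letting a piecewise monotone map act on points and on oriented intervals, and taking a determinant of two operators which differ by finite rank, is a device of the kneading theory of Milnor and Thurston \cite{MilnorThurston}, especially in the form given by Alves and Sousa Ramos \cite{AlvesRamos}. Pairs of representations which agree modulo small operators also underlie Cuntz's approach to $KK$-theory \cite{Cuntz}. What we add is the observation that such a determinant proves Theorem \ref{Thm main}. No result from these works is needed.

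Section \ref{Section preliminaries} recalls the linear algebra, and Section \ref{Section construction} proves Theorem \ref{Thm main} and Corollary \ref{Coro Kapoudjian}. For completeness, Section \ref{Section normal} gives Lacourte's deduction of his main application:

\begin{Thm}[Lacourte]\label{Thm normal}
If $G$ is a nonabelian simple subgroup of $\PC$, then the normal subgroups of $\widehat{G}$ are the five groups $\{1\}$, $\Afin$, $\Sfin$, $\widehat{G}\cap\Ker(\eps)$ and $\widehat{G}$.
\end{Thm}

Section \ref{Section formula}, on which nothing else depends, computes the determinant and recovers the formula by which $\eps$ is defined in \cite{Lacourte}.

\section{Preliminaries}\label{Section preliminaries}

\subsection{Step functions}

A \emph{step function} is a finite real linear combination of indicator functions $\one_I$ of intervals $I\subset X$, singletons included. We identify two step functions when they agree outside a finite set, and we call $V$ the resulting vector space.

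The functions
\[
e_x=\one_{\fo{x}{1}}\qquad (x\in X)
\]
form a basis of $V$. They span, because the indicator function of an interval with endpoints $a\le b$ equals $e_a-e_b$ in $V$, with the convention $e_1=0$. They are independent, because a nontrivial combination is nonzero just to the right of the least $x$ which has a nonzero coefficient.

\subsection{Determinants}

An automorphism $A$ of $V$ is \emph{finitary} if $A-\Id$ has finite rank. In that case $A$ preserves every finite-dimensional subspace $W$ containing $\Img(A-\Id)$, and one sets $\det(A)=\det(A|_W)\in\RR^{\times}$. All such $W$ give the same value, since $A$ induces the identity on $W/\Img(A-\Id)$.

If $A,B$ are finitary and $C$ is any automorphism of $V$, then $AB$ and $C^{-1}AC$ are finitary, and
\begin{equation}\label{eq det}
\det(AB)=\det(A)\det(B),\qquad \det(C^{-1}AC)=\det(A).
\end{equation}
For the product, take $W=\Img(A-\Id)+\Img(B-\Id)$, which contains the image of $AB-\Id=(A-\Id)B+(B-\Id)$. For the conjugate, replace $W$ by $C^{-1}W$.

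\section{Construction of the signature as a determinant}\label{Section construction}

\subsection{Definitions}

Let $f\in\hPC$. Removing $0$ and the discontinuities of $f$ from $X$ leaves finitely many disjoint open intervals, which we call the \emph{pieces} of $f$. On each piece $f$ is continuous and injective, hence strictly monotone. Let $s_f\in V$ be equal to $1$ on the pieces where $f$ increases, and to $-1$ on those where it decreases.

\begin{Def}
The linear maps $f_*,f^*\colon V\to V$ are given by
\[
f_*e_x=e_{f(x)}\quad(x\in X),\qquad\qquad f^*u=s_f\cdot(u\circ f)\quad(u\in V).
\]
\end{Def}

The second formula makes sense because the preimage under $f$ of an interval is a finite union of intervals, and that of a finite set is finite. Directions of monotonicity multiply under composition, that is, $s_{fg}=s_g\cdot(s_f\circ g)$ outside a finite set. Therefore
\begin{equation}\label{eq functorial}
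(fg)_*=f_*g_*,\qquad (fg)^*=g^*f^* .
\end{equation}
Taking $g=f^{-1}$ and exchanging the roles of $f$ and $g$, we see that $f_*$ and $f^*$ are automorphisms of $V$.

\subsection{Proof of Theorem \ref{Thm main}}

\begin{Lem}\label{Lem finitary}
For every $f\in\hPC$, the automorphism $f^*f_*$ is finitary.
\end{Lem}

\begin{proof}
Let $a<b$ lie in the same piece of $f$, and let $s=\pm1$ be the value of $s_f$ on that piece. Then $f([a,b])$ is the segment with endpoints $f(a)$ and $f(b)$, so in $V$ we have
\[
f^*f_*(e_a-e_b)=f^*\bigl(e_{f(a)}-e_{f(b)}\bigr)=f^*\bigl(s\,\one_{f([a,b])}\bigr)=s^2\,\one_{[a,b]}=e_a-e_b .
\]
Thus the map $x\mapsto(f^*f_*-\Id)e_x$ is constant on each piece. There are finitely many pieces and finitely many points outside them, so this map takes finitely many values. These values span the image of $f^*f_*-\Id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm main}]
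By Lemma \ref{Lem finitary} we may set $\delta(f)=\det(f^*f_*)\in\RR^\times$. From \eqref{eq functorial} we get
\[
(fg)^*(fg)_*=g^*f^*f_*g_*=(g^*g_*)\cdot g_*^{-1}(f^*f_*)g_* ,
\]
hence $\delta(fg)=\delta(f)\delta(g)$ by \eqref{eq det}.

Let $\tau$ be the transposition of two points $a$ and $b$. It is the identity outside a finite set, so $\tau^*=\Id$. The image of $\tau_*-\Id$ is the line spanned by $e_a-e_b$, on which $\tau_*$ acts by $-1$. So $\delta(\tau)=-1$.

Put $\eps(f)=0$ if $\delta(f)>0$, and $\eps(f)=1$ if $\delta(f)<0$. Then $\eps\colon\hPC\to\ZZ/2\ZZ$ is a homomorphism which sends every transposition to $1$. Its restriction to $\Sfin$ is therefore the signature.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Coro Kapoudjian}]
Let $G$ be a subgroup of $\PC$. The projection and $\eps$ together define a homomorphism $\widehat{G}\to G\times\ZZ/2\ZZ$. Its kernel is $\Afin$, and it is onto since it sends a transposition to the generator of the second factor. The induced isomorphism
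\begin{equation}\label{eq product}
\widehat{G}/\Afin\simeq G\times\ZZ/2\ZZ
\end{equation}
splits the central extension.
\end{proof}

\section{Normal subgroups}\label{Section normal}

The following argument is the one in \cite[\S 4]{Lacourte}.

\begin{proof}[Proof of Theorem \ref{Thm normal}]
Let $N$ be a nontrivial normal subgroup of $\widehat{G}$. Choose $g\in N$ and $x\in X$ with $g(x)\neq x$, and a $3$-cycle $c$ which moves $x$ and fixes $g(x)$. Since $gcg^{-1}$ moves $g(x)$, the commutator $gcg^{-1}c^{-1}$ is a nontrivial element of $N\cap\Afin$. The alternating group $\Afin$ is simple, so $N$ contains it.

By \eqref{eq product}, it remains to list the normal subgroups of $G\times\ZZ/2\ZZ$. Such a subgroup either contains $G$ or meets it trivially. In the second case it centralizes $G$, hence lies in $\ZZ/2\ZZ$. This leaves $\{1\}$, $\ZZ/2\ZZ$, $G$ and $G\times\ZZ/2\ZZ$, whose preimages are $\Afin$, $\Sfin$, $\widehat{G}\cap\Ker(\eps)$ and $\widehat{G}$.
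\end{proof}

\section{About Lacourte's formula}\label{Section formula}

Let $f\in\hPC$, and let $0=a_1<\dots<a_{n+1}=1$ be any subdivision such that $f$ is continuous on each $I_j=\oo{a_j}{a_{j+1}}$. The sets $f(I_j)$ are disjoint open intervals of $\RR$, and their union is $X\smallsetminus\{f(a_1),\dots,f(a_n)\}$. They are therefore the intervals $J_k=\oo{b_k}{b_{k+1}}$ of a subdivision $0=b_1<\dots<b_{n+1}=1$, and there are permutations $\pi,\rho$ of $\{1,\dots,n\}$ such that
\[
f(a_j)=b_{\pi(j)},\qquad f(I_j)=J_{\rho(j)} .
\]
Let $r$ be the number of intervals $I_j$ on which $f$ decreases. We write $\sgn$ for the signature with values in $\{\pm1\}$.

\begin{Prop}
We have $\det(f^*f_*)=(-1)^r\sgn(\pi)\sgn(\rho)$.
\end{Prop}

\begin{proof}
Let $W\subset V$ consist of the functions which are constant on each $I_j$. It has the two bases $(e_{a_j})_{j\le n}$ and $(\one_{I_j})_{j\le n}$, related by a unitriangular matrix. Define $W'$ and its two bases in the same way from the $J_k$. In the first bases, $f_*$ maps $W$ onto $W'$ with determinant $\sgn(\pi)$. In the second bases, $f^*$ maps $W'$ onto $W$ with determinant $(-1)^r\sgn(\rho)$. So the determinant of $f^*f_*$ on $W$ has the stated value.

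It remains to see that $(f^*f_*-\Id)e_x\in W$ for all $x\in X$. This is clear when $x$ is one of the $a_j$. If $x\in I_j$, then $e_x$ and $f^*e_{f(x)}$ are both constant on each $I_i$ with $i\ne j$. On $I_j$ the difference $f^*e_{f(x)}-e_x$ is $0$ if $f$ increases there, and $-1$ if it decreases.
\end{proof}

In particular $\det(f^*f_*)=\pm1$. The correcting permutation of \cite{Lacourte} sends $b_{\pi(j)}$ to $b_{\rho(j)}$, so its sign is $\sgn(\pi)\sgn(\rho)$. Hence $\eps$ is Lacourte's signature, and the fact that his formula does not depend on the partition comes out as a consequence.

\end{document}
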